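\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem*{Remarks*}{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{{\rm GL}}
\newcommand{\tra}{{}^t}
\newcommand{\calS}{\mathcal S}

\begin{document}

\title{The number $e^3$ is not a Hurwitz number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The partial quotients of $e^{2/n}$ run through finitely many interlaced arithmetic progressions. No such pattern has been observed for the other rational powers of $e$. We prove that none exists: for a non-zero rational $r$, the partial quotients of $e^r$ are eventually given by interlaced polynomials if and only if $2/r$ is an integer. We also determine the numbers with this property among quotients of Bessel functions and logarithmic derivatives of Kummer's functions. The proofs rest on a uniqueness theorem for holonomic sequences of rational approximations, which we deduce from the regularity of $G$-operators. We do not settle the conjecture that all irrational values of $E$-functions have irrationality exponent~$2$.
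\end{abstract}

\section{Introduction}

An $E$-function, in the strict form of Siegel's definition \cite{siegel}, is a power series $\sum_{n\geq0} a_nz^n/n!\in\Qbar[[z]]$ that satisfies a non-zero linear differential equation over $\Qbar(z)$, and for which the conjugates of $a_n$ and a common denominator of $a_0,\ldots,a_n$ are at most $C^{n+1}$ for some $C$. The series $\sum_{n\geq 0} a_nz^n$ is then a $G$-function. The best known $E$-functions are the exponential and the functions of Bessel and Kummer. The main general result on rational approximations to their values is the following \cite{FR1,FR2}.

\begin{thmx}[Fischler--Rivoal]\label{thFR}
The value of an $E$-function at an algebraic point is not a Liouville number. If the point and the Taylor coefficients are rational, this value is rational or has irrationality exponent $2$.
\end{thmx}

Two questions are left open by this theorem. The first is whether the rationality assumption can be removed \cite[Conjecture 1]{FR1}. We have not been able to answer it, and the results below are narrower in scope. The second is how far the exponent $2+\eps$ can be refined. For the exponential function, what is known depends on the numerator of the argument \cite{davis,bundschuh}.

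\begin{thmx}[Davis, Bundschuh]\label{thDB}
Let $r\in\Q^*$. There exist $c,C>0$ such that, for all integers $p,q$ with $q$ large enough,
$$
\Big|e^r-\frac pq\Big|>\frac{c\,\log\log q}{q^2\log q}\quad\mbox{if } \frac2r\in\Z,
\qquad
\Big|e^r-\frac pq\Big|>q^{-2-C/\log\log q}\quad\mbox{in all cases.}
$$
The first estimate is optimal up to the value of $c$.
\end{thmx}

The first estimate reflects expansions such as Euler's $e=[2;1,2,1,1,4,1,1,6,\ldots]$. We call a real number $[a_0;a_1,a_2,\ldots]$ a {\em Hurwitz number} if there exist integers $h\geq0$, $\ell\geq1$ and polynomials $\phi_1,\ldots,\phi_\ell\in\Q[X]$, not all constant, such that
\begin{equation}\label{eqhur}
a_{h+\ell n+j}=\phi_j(n)\quad\mbox{for all } n\geq0 \mbox{ and } 1\leq j\leq\ell .
\end{equation}
With this convention, a Hurwitz number is neither rational nor quadratic. We shall use the following result \cite{hurwitz} (see also \cite{perron}).

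\begin{thmx}[Hurwitz]\label{thH}
The image of a Hurwitz number under a homography in $\GL_2(\Q)$ is a Hurwitz number.
\end{thmx}

It has been known since the nineteenth century that $e^{2/n}$ is a Hurwitz number for every integer $n\neq0$. On the other hand,
$$e^3=[20;11,1,2,4,3,1,5,1,2,16,\ldots]$$
shows no regularity. The contrast is discussed by McCabe \cite{mccabe}, and Roy \cite{roy} has computed this expansion for denominators up to $10^{500\,000}$. A computation cannot exclude a long period or preperiod, and Theorem~\ref{thDB} is compatible with \eqref{eqhur}. We know of no published proof that $e^3$ is not a Hurwitz number.

\medskip

Our first result gives a $p$-adic obstruction. For $c\in\Q^*$ and a non-constant $P\in\Q[X]$, let
$$
\xi(P,c):=P(0)+\cfrac{c}{P(1)+\cfrac{c}{P(2)+\cdots}}\, .
$$
This continued fraction converges to an irrational number (see Lemma~\ref{lemcf}). We write $v_p$ for the $p$-adic valuation.

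\begin{theo}\label{th1}
Let $c\in\Q^*$, and let $P\in\Q[X]$ have degree $d\geq1$ and leading coefficient $\gamma$. If $\xi(P,c)$ is a Hurwitz number, then for every prime $p$:
\begin{itemize}
\item[$(i)$] $v_p(c)<2v_p(\gamma)+\dfrac{2d}{p-1}$;
\item[$(ii)$] $v_p(c)\leq 2v_p(P(n))$ for at least one integer $n\geq1$.
\end{itemize}
\end{theo}

For $P(X)=X+\nu$ these conditions are also sufficient. For $\nu\in\Q$ and $\rho\in\Q^*$, put
$$
F_\nu(\rho):=\sum_{k=0}^\infty\frac{\rho^k}{k!\,\Gamma(\nu+k+1)}
\quad\mbox{and}\quad
B(\nu,\rho):=\frac{F_{\nu-1}(\rho)}{F_\nu(\rho)} .
$$
Bessel's function is $J_\nu(z)=(z/2)^\nu F_\nu(-z^2/4)$. We shall see that $F_\nu(\rho)\neq0$.

\begin{coro}\label{corbessel}
Let $\nu\in\Q$ have denominator $b$, let $\rho\in\Q^*$, and put $m:=1/(b^2\rho)$. Then $B(\nu,\rho)$ is a Hurwitz number if and only if either $m\in\Z$, or $b$ is odd and $2m\in\Z$.
\end{coro}

\begin{coro}\label{corexp}
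Let $r\in\Q^*$. Each of $e^r$ and $J_1(r)/J_0(r)$ is a Hurwitz number if and only if $2/r\in\Z$. The number $\tan r$ is a Hurwitz number if and only if $1/r\in\Z$.
\end{coro}

Corollary~\ref{corexp} follows from Corollary~\ref{corbessel}, Theorem~\ref{thH} and the identities
\begin{equation}\label{eqid}
B\Big(\frac12,\frac{r^2}{16}\Big)=\frac r4\cdot\frac{e^r+1}{e^r-1},\quad
B\Big(1,-\frac{r^2}4\Big)=\frac{rJ_0(r)}{2J_1(r)},\quad
B\Big(\frac12,-\frac{r^2}4\Big)=\frac r{2\tan r}.
\end{equation}
Indeed the three conditions read $4/r^2\in\Z$, $8/r^2\in\Z$ and $1/r^2\in\Z$ respectively.

\medskip

Kummer's function ${}_1F_1(\alpha;\beta;z)=\sum_{n\geq0}\frac{(\alpha)_n}{(\beta)_n}\frac{z^n}{n!}$ provides no further example.

\begin{theo}\label{th2}
Let $\alpha,\beta,r\in\Q$ with $0<\alpha<\beta$ and $r\neq0$, and let $f(z)={}_1F_1(\alpha;\beta;z)$. Then $f'(r)/f(r)$ is a Hurwitz number if and only if $\beta-2\alpha\in\Z$ and $B(\alpha+\frac12,\frac{r^2}{16})$ is a Hurwitz number.
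\end{theo}

When $\alpha=1$ we have $zf'=(z+1-\beta)f+\beta-1$, so that $f(r)$ is a homographic image of $f'(r)/f(r)$. This gives the following.

\begin{coro}\label{corerf}
Let $\beta>1$ be rational but not an integer, and let $r\in\Q^*$. Then ${}_1F_1(1;\beta;r)$ is not a Hurwitz number. This applies to $e\int_0^1e^{-t^2}dt={}_1F_1(1;\frac32;1)$.
\end{coro}

All these statements come from a uniqueness property of explicit rational approximations. Let $\xi\in\R\setminus\Q$ and $u_\xi:=\tra(1,-\xi)$, and let $k\geq1$ be an integer. We denote by $\|\cdot\|$ the largest modulus of an entry. A sequence $(\Gamma_n)_{n\geq0}$ in $\GL_2(\Q)$ is a {\em holonomic approximation of weight $k$} to $\xi$ if there exist $A\in\GL_2(\Q(X))$ and $C\geq1$ such that:
\begin{itemize}
\item[(H1)] $\Gamma_{n+1}=A(n)\Gamma_n$ for all large $n$;
\item[(H2)] for all $n$, the entries of $\Gamma_0^{\pm1},\ldots,\Gamma_n^{\pm1}$ have a common denominator at most $C^{n+1}$;
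\item[(H3)] for all $n$, $\|\Gamma_n\|\leq C^{n+1}n!^k$ and $\|\Gamma_nu_\xi\|\leq C^{n+1}n!^{-k}$.
\end{itemize}
Thus the two rows of $\Gamma_n$ approximate $\xi$ as well as Dirichlet's theorem requires, up to exponential factors.

\begin{theo}\label{th3}
Let $\xi\in\R$ be neither rational nor quadratic, and let $(\Gamma_n)$ and $(\Gamma'_n)$ be holonomic approximations to $\xi$ of the same weight. Then there exist $R\in\GL_2(\Q(X))$, $H\in\Q(X)^*$ and non-zero rationals $h_n$ such that, for all large $n$,
$$
\Gamma'_n=h_nR(n)\Gamma_n\quad\mbox{and}\quad h_{n+1}=H(n)h_n .
$$
\end{theo}

\begin{Remarks*}
-- The assumption on the weights is no restriction. If $(\Gamma_n)$ has weight $k$, then $(\Gamma_{jn})$ has weight $jk$ for any $j\geq1$, because $(jn)!=n!^je^{O(n)}$.

-- The two recurrences need not come from $E$-functions, and the one attached to \eqref{eqhur} is not assumed to. A $G$-function appears only through the quotient $\Gamma'_n\Gamma_n^{-1}$.

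-- The idea of turning a numerical coincidence into a power series with unexpectedly good convergence is due to B\'ezivin and Robba \cite{BR}. Its combination with the regularity of $G$-operators is due to Andr\'e \cite{andre2}; it underlies \cite{beukers} and \cite{FR1}. Roy \cite{roy} pointed out that Hermite's approximations to $e^r$ are governed by the primes $p$ with $v_p(r)>1/(p-1)$. These are also the primes responsible for Corollary~\ref{corexp}.
\end{Remarks*}

In \S\ref{sectools} we attach holonomic approximations to continued fractions and prove Theorem~\ref{th3}. Theorem~\ref{th1} is deduced in \S\ref{secth1}, Corollary~\ref{corbessel} in \S\ref{secbessel} and Theorem~\ref{th2} in \S\ref{seckummer}. In \S\ref{seclevel} we give a quantitative form of the result on $e^r$, and relate it to Theorem~\ref{thDB}.

\section{Main tools}\label{sectools}

Throughout, $C$ is a positive constant independent of $n$, which may change from one line to the next.

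\subsection{Approximations attached to continued fractions}

\begin{lem}\label{lemhur}
A Hurwitz number $\xi$ has a holonomic approximation $(U_n)$ with $U_n\in\GL_2(\Z)$ and $\det U_{n+1}/\det U_n$ independent of $n$.
\end{lem}

\begin{proof}
We use the notation of \eqref{eqhur}, and let $p_i/q_i$ be the convergents of $\xi$. For $i=h+\ell n$, let $U_n$ be the matrix with rows $(p_i,q_i)$ and $(p_{i-1},q_{i-1})$. Then $U_n\in\GL_2(\Z)$ and
$$
U_{n+1}=\begin{pmatrix}\phi_\ell(n)&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}\phi_1(n)&1\\1&0\end{pmatrix}U_n .
$$
This gives (H1), (H2) and the statement on determinants. Let $k:=\sum_j\deg\phi_j\geq1$. From $a_1\cdots a_i\leq q_i\leq2^ia_1\cdots a_i$ we get $q_i=n!^ke^{O(n)}$. Since both $|p_i-q_i\xi|$ and $|p_{i-1}-q_{i-1}\xi|$ are at most $1/q_i$, (H3) holds with weight $k$.
\end{proof}

Now let $P$ and $c$ be as in Theorem~\ref{th1}, and consider the recurrence
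\begin{equation}\label{eqrec}
y_n=P(n)y_{n-1}+cy_{n-2},\qquad n\geq1 .
\end{equation}
Let $(p_n)$ and $(q_n)$ be its solutions with $(p_{-1},q_{-1})=(1,0)$ and $(p_0,q_0)=(P(0),1)$. The $p_n/q_n$ are the convergents of $\xi(P,c)$. We put
\begin{equation}\label{eqLambda}
\Lambda_n:=\begin{pmatrix}p_n&q_n\\p_{n-1}&q_{n-1}\end{pmatrix},\qquad
A(X):=\begin{pmatrix}P(X+1)&c\\1&0\end{pmatrix},
\end{equation}
so that $\Lambda_{n+1}=A(n)\Lambda_n$ and $\det\Lambda_n=-(-c)^n$. The next lemma is classical in substance.

\begin{lem}\label{lemcf}
Eq.~\eqref{eqrec} has a non-zero real solution with $|y_n|\leq C^{n+1}n!^{-d}$ for $n\geq0$. For any such solution we have $y_{-1}\neq0$, and $\xi(P,c)$ converges to $P(0)-y_0/y_{-1}$. This number is irrational, and $(\Lambda_n)$ is a holonomic approximation of weight $d$ to it.
\end{lem}

\begin{proof}
Choose $n_0\geq1$ such that $|P(n)|\geq2+2|c|$ for $n\geq n_0$. For $N\geq n_0$, consider the solution with $y_N=0$ and $y_{N-1}=1$. If $n\geq n_0$ and $|y_n|\leq|y_{n-1}|$, then $|cy_{n-2}|\geq\frac12|P(n)y_{n-1}|$, so that
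\begin{equation}\label{eqdec}
|y_{n-1}|\leq\frac{2|c|}{|P(n)|}\,|y_{n-2}|\leq|y_{n-2}| .
\end{equation}
By descending induction, \eqref{eqdec} holds for $n_0\leq n\leq N$. Rescale this solution so that $\max(|y_{-1}|,|y_0|)=1$, and let $N\to\infty$ along a subsequence on which $(y_{-1},y_0)$ converges. The limit is a non-zero solution that satisfies \eqref{eqdec} for all $n\geq n_0$. It has the required decay.

Any solution with this decay can be written $y_n=sp_n-tq_n$, with $s=y_{-1}$ and $t=P(0)y_{-1}-y_0$. Let $D$ be a common denominator of $c$ and of the coefficients of $P$. Then $D^{n+1}p_n$ and $D^{n+1}q_n$ are integers. If $s$ and $t$ were linearly dependent over $\Q$, we could rescale them to be integers. The integers $D^{n+1}y_n$ would then vanish for large $n$, and the solution would be zero since $c\neq0$. Hence $s\neq0$, the number $\xi:=t/s$ is irrational, and
$$|p_n-q_n\xi|\leq C^{n+1}n!^{-d}.$$
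For large $n$ we have $q_n\neq0$, since otherwise this estimate would give $p_n=0$ and $\det\Lambda_n=0$. Thus $|q_n|\geq D^{-n-1}$, and $p_n/q_n\to\xi$. Finally, \eqref{eqrec} gives $\|\Lambda_n\|\leq C^{n+1}n!^d$, and (H2) follows from the value of $\det\Lambda_n$.
\end{proof}

\subsection{Recurrences satisfied by $G$-functions}

The only deep result we need combines theorems of the Chudnovskys \cite{chud} and of Katz; see \cite{andrelivre,DGS} for proofs, and \cite{AF} for a recent discussion.

\begin{thmx}[Chudnovsky, Katz]\label{thCK}
A differential operator of minimal order annihilating a non-zero $G$-function has an ordinary or regular singular point at $0$.
\end{thmx}

\begin{lem}\label{lemG}
Let $\sum_{n\geq0} g_nz^n\in\Q[[z]]$ be a $G$-function. Then $(g_n)$ satisfies a linear recurrence with coefficients in $\Q[n]$, such that any sequence satisfying it for large $n$ is $O(C^n)$.
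\end{lem}

\begin{proof}
If the series is zero, take the recurrence $g_n=0$. Otherwise its minimal operator is defined over $\Q$. Let $\theta=z\frac d{dz}$. By Theorem~\ref{thCK} and Fuchs' criterion, this operator can be written $\sum_{i=0}^\mu c_i(z)\theta^i$ with $c_i\in\Q[z]$ and $c_\mu(0)\neq0$. Equivalently it is $\sum_{j=0}^Jz^jQ_j(\theta)$, with $Q_0\neq0$ and $\deg Q_j\leq\deg Q_0=\mu$. Therefore
$$\sum_{j=0}^JQ_j(n-j)g_{n-j}=0 .$$
The ratios $Q_j(n-j)/Q_0(n)$ are bounded for large $n$. So any solution of this recurrence satisfies $|y_n|\leq C\max_{1\leq j\leq J}|y_{n-j}|$ for large $n$, which proves the lemma.
\end{proof}

\subsection{Uniqueness of holonomic approximations}

In this subsection we prove Theorem~\ref{th3}. Let $k$ be the common weight, and let $A,A'$ be the matrices given by (H1).

\bigskip

\noindent{\bf Step 1}. {\em For $M\in M_2(\Q)$, the matrices $\Gamma'_nM\Gamma_n^{-1}$ grow at most exponentially if and only if $M$ is scalar.}

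By (H2), the non-zero rationals $(\det\Gamma_n)^{\pm1}$ have denominators at most $C^{n+1}$. Hence $|\det\Gamma_n|=e^{O(n)}$, and the same holds for $\Gamma'_n$.

Let $T$ be the matrix with columns $u_\xi$ and $\tra(0,1)$; it has determinant $1$. Denote by $\mathbf c_1,\mathbf c_2$ the columns of $\Gamma'_nT$, and by $\mathbf r_1,\mathbf r_2$ the rows of $(\Gamma_nT)^{-1}$. By (H3) and the formula for the inverse of a $2\times2$ matrix,
$$
\|\mathbf c_1\|,\ \|\mathbf r_2\|\leq C^{n+1}n!^{-k},\qquad \|\mathbf c_2\|,\ \|\mathbf r_1\|\leq C^{n+1}n!^{k}.
$$
Since $|\det\Gamma'_n|\leq2\|\mathbf c_1\|\|\mathbf c_2\|$ and $|\det\Gamma_n|^{-1}\leq2\|\mathbf r_1\|\|\mathbf r_2\|$, we also have
$$\|\mathbf c_2\|,\ \|\mathbf r_1\|\geq C^{-n-1}n!^k .$$
Writing $T^{-1}MT=(x_{ij})$, we obtain
$$
\Gamma'_nM\Gamma_n^{-1}=\sum_{i,j}x_{ij}\mathbf c_i\mathbf r_j=x_{21}\mathbf c_2\mathbf r_1+O(C^n),\qquad \|\mathbf c_2\mathbf r_1\|\geq C^{-n-1}n!^{2k}.
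$$
So the growth is at most exponential exactly when $x_{21}=0$, that is, when $u_\xi$ is an eigenvector of $M=(m_{ij})$. This means that $m_{12}\xi^2+(m_{22}-m_{11})\xi-m_{21}=0$. As $\xi$ is neither rational nor quadratic, it is equivalent to $M$ being scalar.

\medskip

\noindent{\bf Step 2}. {\em The entries of $\Delta_n:=\Gamma'_n\Gamma_n^{-1}$ are the Taylor coefficients of $G$-functions.}

Let $\calS$ be the set of sequences of rationals, two sequences being identified when they agree for large $n$. It is a vector space over $\Q(X)$, where $f$ acts by $(y_n)\mapsto(f(n)y_n)$. The shift $\sigma:(y_n)\mapsto(y_{n+1})$ is a semilinear bijection of $\calS$.

Let $V\subset\calS$ be the span of the four entries of $(\Delta_n)$. For large $n$,
\begin{equation}\label{eqDelta}
\Delta_{n+1}=A'(n)\Delta_nA(n)^{-1},
\end{equation}
so that $\sigma V\subset V$. Each entry therefore satisfies a linear recurrence with polynomial coefficients, and its generating series satisfies a linear differential equation over $\Q(z)$. The bound on denominators follows from (H2), and the bound on moduli from Step 1 with $M$ the identity.

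\medskip

\noindent{\bf Step 3}. {\em The dimension $\delta$ of $V$ is $1$.}

We have $\delta\geq1$ because $\Delta_n\neq0$. Let $w^{(1)},\ldots,w^{(\delta)}$ be a basis of $V$, and let $w_n\in\Q^\delta$ be the column formed by their $n$-th terms. Since $\sigma$ preserves linear independence, there is $S\in\GL_\delta(\Q(X))$ such that $w_{n+1}=S(n)w_n$ for large $n$. We can also write $\Delta_n=\Phi(n)w_n$ for large $n$, where $\Phi(X):\Q(X)^\delta\to M_2(\Q(X))$ is linear. This map is injective, because the entries of $(\Delta_n)$ span $V$.

The $w^{(i)}$ are linearly independent over $\Q(X)$, so Eq.~\eqref{eqDelta} implies the identity
\begin{equation}\label{eqPhi}
\Phi(X+1)S(X)y=A'(X)\big(\Phi(X)y\big)A(X)^{-1}\quad\mbox{for all }y\in\Q(X)^\delta .
\end{equation}
Choose $n_0$ such that, for $n\geq n_0$, all these matrices are defined, $A(n)$ is invertible, $\Phi(n)$ is injective, and the two relations (H1) hold.

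Given $y\in\Q^\delta$, put $y_{n_0}:=y$ and $y_{n+1}:=S(n)y_n$ for $n\geq n_0$. By \eqref{eqPhi}, the matrix
$$M(y):=(\Gamma'_n)^{-1}\big(\Phi(n)y_n\big)\Gamma_n$$
does not depend on $n\geq n_0$. Taking $n=n_0$ shows that $M:\Q^\delta\to M_2(\Q)$ is linear and injective.

Consider the $\Q(X)$-linear map $V\to\calS$ that sends $w^{(i)}$ to the $i$-th coordinate of $(y_n)$. It commutes with $\sigma$, since $(w_n)$ and $(y_n)$ satisfy the same system. It sends each entry of $(\Delta_n)$ to the corresponding entry of $(\Phi(n)y_n)$. The latter entry therefore satisfies, for large $n$, every linear recurrence over $\Q(n)$ satisfied by the former. By Step 2 and Lemma~\ref{lemG},
$$\Gamma'_nM(y)\Gamma_n^{-1}=\Phi(n)y_n=O(C^n).$$
By Step 1, $M(y)$ is scalar for every $y$. Since $M$ is injective, $\delta=1$.

\medskip

To conclude, take $h_n=w_n$ and $H=S$, and let $R$ be the image of $1$ under $\Phi$. Then $\Delta_n=h_nR(n)$ for large $n$. As $\Delta_n$ is invertible, $h_n\neq0$ and $R$ is invertible. Theorem~\ref{th3} is proved.

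\section{Proof of Theorem~\ref{th1}}\label{secth1}

Fix a prime $p$. For $M\in\GL_2(\Q)$, let $\|M\|_p$ be the largest $p$-adic absolute value of an entry, and put
$$\lambda_p(M):=\frac{\|M\|_p^2}{|\det M|_p}\geq1 .$$
This quantity is submultiplicative. It is unchanged when $M$ is inverted, multiplied by a non-zero rational, or multiplied by an element of $\GL_2(\Z)$.

We keep the notation \eqref{eqLambda}, and assume that $\xi(P,c)$ is a Hurwitz number.

\bigskip

\noindent{\bf Step 1}. {\em The sequence $\lambda_p(\Lambda_n)$ is bounded.}

Let $(U_n)$ be given by Lemma~\ref{lemhur}, and let $k$ be its weight. Both $(\Lambda_{kn})$ and $(U_{dn})$ have weight $dk$. Theorem~\ref{th3} gives $\Lambda_{kn}=h_nR(n)U_{dn}$, whence
$$\lambda_p(\Lambda_{kn})=\lambda_p(R(n))\quad\mbox{for large } n .$$
Choose an integer $n_1$ at which $R$ is defined and invertible. By $p$-adic continuity, $\lambda_p(R(n))$ is bounded on $n_1+p^s\Z$ for some $s$. So $\lambda_p(\Lambda_n)$ is bounded along an arithmetic progression.

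The matrix $A(X)$ has polynomial entries and constant determinant, so $\lambda_p(A(n))$ is bounded for $n\in\Z$. Every $\Lambda_n$ differs from a term of the progression by a bounded number of factors $A(j)^{\pm1}$. This proves the claim.

\medskip

\noindent{\bf Step 2}. {\em Proof of $(i)$.}

For $j\geq1$, let $K_j(X)$ be the upper left entry of $A(X+j-1)\cdots A(X)$. With $K_0=1$ and $K_{-1}=0$, we have $K_j=P(X+j)K_{j-1}+cK_{j-2}$. So $K_j$ has degree $dj$ and leading coefficient $\gamma^j$, and its finite difference of order $dj$ is
$$
\sum_{n=0}^{dj}(-1)^{dj-n}\binom{dj}nK_j(n)=(dj)!\,\gamma^j .
$$
Now $K_j(n)$ is an entry of $\Lambda_{n+j}\Lambda_n^{-1}$, a matrix of determinant $(-c)^j$. Therefore
\begin{equation}\label{eqdiff}
\big|(dj)!\,\gamma^j\big|_p^2\leq|c|_p^j\,\max_{0\leq n\leq dj}\lambda_p(\Lambda_{n+j})\lambda_p(\Lambda_n).
\end{equation}
Legendre's formula reads $v_p(N!)=(N-s_p(N))/(p-1)$, where $s_p(N)$ is the sum of the digits of $N$ in base $p$. Together with \eqref{eqdiff} and Step 1, it yields
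$$
j\Big(2v_p(\gamma)+\frac{2d}{p-1}-v_p(c)\Big)\geq\frac{2s_p(dj)}{p-1}-C\quad\mbox{for all } j\geq1 .
$$
The right hand side is not bounded above, since there are multiples of $d$ that begin with any prescribed string of non-zero digits. The bracket is thus positive.

\medskip

\noindent{\bf Step 3}. {\em Proof of $(ii)$.}

If $(ii)$ fails, then $|P(n)|_p^2\geq p|c|_p$ for all $n\geq1$. We claim that $|q_n|_p=|P(n)q_{n-1}|_p\neq0$ for all $n\geq1$. This is clear for $n=1$. If it holds for $n-1$, then
$$|P(n)q_{n-1}|_p=|P(n)P(n-1)q_{n-2}|_p>|cq_{n-2}|_p,$$
and \eqref{eqrec} gives it for $n$. Consequently
\begin{equation}\label{eqhyp}
\lambda_p(\Lambda_n)\geq\frac{|q_n|_p^2}{|c|_p^n}\geq p^n .
\end{equation}
This contradicts Step 1, and Theorem~\ref{th1} is proved. Note that \eqref{eqdiff} holds for all $P$ and $c$, and \eqref{eqhyp} holds whenever $(ii)$ fails, whether or not $\xi(P,c)$ is a Hurwitz number.

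\section{Quotients of Bessel functions}\label{secbessel}

In this section we prove Corollary~\ref{corbessel}. The series defining $F_\mu$ shows that
$$
F_{\mu-1}(\rho)=\mu F_\mu(\rho)+\rho F_{\mu+1}(\rho),\qquad \lim_{\mu\to+\infty}\Gamma(\mu+1)F_\mu(\rho)=1 .
$$
Hence $y_n=(-\rho)^{n+1}F_{\nu+n+1}(\rho)$ is a non-zero solution of \eqref{eqrec}, with $P=X+\nu$ and $c=\rho$, to which Lemma~\ref{lemcf} applies. We obtain $F_\nu(\rho)\neq0$ and $B(\nu,\rho)=\xi(X+\nu,\rho)$.

\medskip

Assume that $B(\nu,\rho)$ is a Hurwitz number. If $p$ divides $b$, then $v_p(n+\nu)=-v_p(b)$ for all $n\in\Z$, so Theorem~\ref{th1}$(ii)$ gives $v_p(m)\geq0$. If $p$ does not divide $b$, Theorem~\ref{th1}$(i)$ gives $v_p(m)>-2/(p-1)$. This means $v_p(m)\geq0$ for $p\geq3$, and $v_2(m)\geq-1$ for $p=2$. The condition of Corollary~\ref{corbessel} follows.

\medskip

The converse is a classical computation. Write $\nu=a/b$ and $\xi_j:=bB(\nu+j,\rho)$. Then
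$$\xi_j=a+bj+\frac1{m\,\xi_{j+1}},\qquad \lim_{j\to\infty}\xi_j=+\infty .$$
Take a large integer $j_0$; if $b$ is odd, choose it so that $a+b(j_0+1)$ is even. Put $t_i:=1$ for $i$ even and $t_i:=|m|$ for $i$ odd, and let
$$x_i:=t_i\,\xi_{j_0+i},\qquad b_i:=t_i\big(a+b(j_0+i)\big).$$
Under the condition of Corollary~\ref{corbessel}, the $b_i$ are integers. They form two interlaced arithmetic progressions. Since $j_0$ is large, $b_i\geq3$ and $x_i>2$ for all $i\geq0$.

If $m>0$, then $x_i=b_i+1/x_{i+1}$, so that $x_0=[b_0;b_1,b_2,\ldots]$. If $m<0$, then $x_i=b_i-1/x_{i+1}$, which can be written
$$x_i-1=b_i-2+\cfrac1{1+\cfrac1{x_{i+1}-1}}\,,$$
so that $x_0-1=[b_0-2;1,b_1-2,1,b_2-2,\ldots]$. In both cases $x_0$ is a Hurwitz number. By Theorem~\ref{thH}, so is $B(\nu,\rho)$.

\section{Kummer's function}\label{seckummer}

In this section we prove Theorem~\ref{th2}. Put $\alpha':=\beta-\alpha>0$ and
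$$
w(t):=t^{\alpha-1}(1-t)^{\alpha'-1},\qquad \mu_j:=\int_0^1t^jw(t)e^{rt}dt .
$$
By Euler's integral for ${}_1F_1$, the number $\xi:=f'(r)/f(r)$ equals $\mu_1/\mu_0$. Integrating the derivative of $t^{j+1}(1-t)w(t)e^{rt}$ gives
\begin{equation}\label{eqmom}
r(\mu_{j+1}-\mu_{j+2})=(\beta+j)\mu_{j+1}-(\alpha+j)\mu_j .
\end{equation}
So $\mu_j$ is a linear combination of $\mu_0$ and $\mu_1$ with rational coefficients. These have modulus at most $C^{j+1}j!$, and their denominators divide $D^j$ for some fixed integer $D$.

\bigskip

\noindent{\bf Step 1}. {\em A holonomic approximation of weight $1$ to $\xi$.}

For $i\in\{0,1\}$, consider the Hermite integrals
$$
I_{n,i}:=\frac1{n!}\int_0^1t^{n+i}(1-t)^nw(t)e^{rt}dt,\qquad 0<I_{n,i}\leq\frac{\mu_0}{n!}.
$$
We integrate by parts $n$ times. The boundary terms vanish because $\alpha,\alpha'>0$, so that $I_{n,i}=(-r)^{-n}\int_0^1L_{n,i}(t)w(t)e^{rt}dt$ with
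$$
L_{n,i}(t)=\sum_{j=0}^n(-1)^{n-j}\binom{\alpha+n+i-1}j\binom{\alpha'+n-1}{n-j}t^{n+i-j}(1-t)^j .
$$
If $x\in\Q$ has denominator $b$, then $b^{2j}\binom xj\in\Z$. So $L_{n,i}$ has degree at most $n+1$, and its coefficients have modulus at most $C^{n+1}$ and denominators dividing $D^n$, after enlarging $D$. It follows that
$$\tra(I_{n,0},I_{n,1})=\mu_0\,\Gamma_nu_\xi,$$
where $\Gamma_n\in M_2(\Q)$ satisfies $\|\Gamma_n\|\leq C^{n+1}n!$ and, after enlarging $D$ again, $D^{n+1}\Gamma_n\in M_2(\Z)$.

Since $D^{n+1}I_{n,0}$ is positive and tends to $0$, the number $\xi$ is irrational. Hence $\Gamma_n$ is uniquely determined. Now apply \eqref{eqmom} with $(\alpha,\beta)$ replaced by $(\alpha+n,\beta+2n)$, for $j=0$ and $j=1$:
\begin{align*}
r(n+1)I_{n+1,0}&=-(\alpha+n)I_{n,0}+(\beta+2n)I_{n,1},\\
r(n+1)I_{n+1,1}&=(\alpha'+n)I_{n,1}-(\beta+2n+1)(n+1)I_{n+1,0}.
\end{align*}
By uniqueness, $\Gamma_{n+1}=A(n)\Gamma_n$ for some $A\in M_2(\Q(X))$ with
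\begin{equation}\label{eqdetA}
\det A(X)=-\frac{(X+\alpha)(X+\alpha')}{r^2(X+1)^2}.
\end{equation}
In particular $1/\det\Gamma_n=\pm r^{2n}n!^2/((\alpha)_n(\alpha')_n)$. For a positive rational $x$, the numbers $j!/(x)_j$ with $j\leq n$ have a common denominator at most $C^{n+1}$; this is Siegel's lemma on hypergeometric coefficients \cite{siegel}. So (H1), (H2) and (H3) hold with weight $1$.

\medskip

\noindent{\bf Step 2}. {\em If $\xi$ is a Hurwitz number, then $\alpha'-\alpha\in\Z$.}

Let $(U_n)$ be given by Lemma~\ref{lemhur}, with weight $k$. Theorem~\ref{th3} gives $\Gamma_{kn}=h_nR(n)U_n$ for large $n$. Comparing determinants at $n+1$ and at $n$, we obtain the identity of rational functions
\begin{equation}\label{eqpar}
\prod_{j=0}^{k-1}\det A(kX+j)=\pm H(X)^2\,\frac{\det R(X+1)}{\det R(X)} .
\end{equation}
For $g\in\Q(X)^*$, let $\omega(g)$ be the sum of the orders of $g$ at the points of $-\alpha/k+\Z$. Since $\omega(g(X+1))=\omega(g(X))$, the value of $\omega$ on the right hand side of \eqref{eqpar} is even.

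We compute it on the left hand side by \eqref{eqdetA}. The denominators contribute an even number. The factors $kX+j+\alpha$ contribute $1$, from $j=0$. If $\alpha'-\alpha\notin\Z$, the factors $kX+j+\alpha'$ contribute nothing, and the total is odd. This is a contradiction.

\medskip

\noindent{\bf Step 3}. {\em The case where $\alpha'-\alpha=\beta-2\alpha$ is an integer.}

Let $\alpha^*:=\max(\alpha,\alpha')$, and let $\mu_j^*$ be the integrals attached to $(\alpha^*,2\alpha^*)$. The weight $(t(1-t))^{\alpha^*-1}$ is the product of $w$ by an element of $\Z[t]$. So $\mu_0^*$ and $\mu_1^*$ belong to $\Q\mu_0+\Q\mu_1$. They are linearly independent over $\Q$ by Step 1. Hence $\mu_1^*/\mu_0^*$ is the image of $\xi$ under a homography in $\GL_2(\Q)$.

Kummer's formula
$${}_1F_1(\alpha^*;2\alpha^*;z)=\Gamma(\alpha^*+\tfrac12)\,e^{z/2}F_{\alpha^*-1/2}(z^2/16)$$
and the relation $F_\mu'=F_{\mu+1}$ give
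$$
\frac{\mu_1^*}{\mu_0^*}=\frac12+\frac r{8\,B(\alpha^*+\frac12,\frac{r^2}{16})} .
$$
The criterion of Corollary~\ref{corbessel} depends on $\nu$ only modulo $\Z$. By Theorem~\ref{thH}, $\xi$ is thus a Hurwitz number if and only if $B(\alpha+\frac12,\frac{r^2}{16})$ is one. Theorem~\ref{th2} is proved.

\section{Holonomic approximations to $e^r$}\label{seclevel}

Corollary~\ref{corexp} was obtained by excluding holonomic approximations to $e^3$ in $\GL_2(\Z)$. The same argument shows that the failure is exponential.

\begin{prop}\label{proplevel}
Let $r\in\Q^*$ with $2/r\notin\Z$. If $(\Gamma_n)$ is a holonomic approximation of weight $k$ to $e^r$ with integer entries, then
$$\limsup_{n\to\infty}|\det\Gamma_n|^{1/(kn)}\geq3^{1/3}.$$
\end{prop}

\begin{proof}
Let $\kappa$ be larger than this upper limit; then $\kappa>1$. Let $(\Lambda_n)$ be attached to $P=X+\frac12$ and $c=r^2/16$. By \eqref{eqid}, there is $G\in\GL_2(\Q)$ such that $(\Lambda_{kn}G)$ is a holonomic approximation of weight $k$ to the transcendental number $e^r$. Theorem~\ref{th3} gives $\Lambda_{kn}G=h_nR(n)\Gamma_n$ for large $n$.

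An invertible integer matrix $M$ satisfies $\lambda_p(M)\leq|\det M|$. We apply this to $\Gamma_n$, and to $R(n)$ after clearing denominators. This gives $\lambda_p(\Lambda_{kn})=O(\kappa^{kn})$ for each prime $p$. Since $\lambda_p(A(n))$ is bounded, $\lambda_p(\Lambda_n)=O(\kappa^n)$.

If an odd prime $p$ divides the numerator of $r$, then $v_p(c)\geq2$, and \eqref{eqdiff} yields $\kappa^3\geq p^{2-2/(p-1)}\geq3$. Otherwise $4$ divides this numerator. Then $v_2(c)\geq0>2v_2(P(n))$ for all $n$, and \eqref{eqhyp} yields $\kappa\geq2$.
\end{proof}

By (H3), the entries of $\Gamma_n$ have size $q=n!^ke^{O(n)}$, so that $kn\sim\log q/\log\log q$. Proposition~\ref{proplevel} therefore says that $|\det\Gamma_n|\geq q^{1/(3\log\log q)}$ for infinitely many $n$. This is the order of the loss in the second estimate of Theorem~\ref{thDB}, and no holonomic approximation avoids it. The proposition does not show that this estimate is optimal. In particular, it leaves open whether the partial quotients of $e^3$ are bounded.

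\bigskip

\noindent Keywords: $E$-functions, $G$-functions, Hurwitz continued fractions, Bessel functions, holonomic sequences.

\medskip

\noindent MSC 2020: 11J70 (Primary), 11J82, 11J91 (Secondary)

\end{document}
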